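\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\Pr{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Z{\mathbb Z}
\newcommand\cF{\mathcal F}
\newcommand\ee{\mathrm e}
\newcommand\tp{\tilde p}

\begin{document}
\title[Coupling Times in the Random-Cluster Process]{Coupling Times in the Off-Critical Random-Cluster Heat-Bath Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupling from the past produces exact samples from the random-cluster model, and hence from the Ising and Potts models, after a random number of steps. Collevecchio, El\c{c}i, Garoni and Weigel conjectured that, on a large torus, this number has a Gumbel limit law, with standard deviation asymptotic to $\pi/\sqrt6$ times the relaxation time.

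\noindent We prove these conjectures, and the accompanying ones on the mean and variance, at every non-critical point where weak spatial mixing holds. This covers all $q>1$ and all $p\ne p_c$ in two dimensions, the whole subcritical phase in every dimension, and all $p\ne p_c$ in every dimension when $q=2$. The proof treats the edges on which the two extreme chains disagree as a subcritical epidemic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Algorithmic motivation}

Anyone who samples from a model of statistical physics by running a Markov chain has to decide when to stop. Propp and Wilson (1996) solved this problem for monotone chains. Their algorithm, \emph{coupling from the past}, drives copies of the chain from the largest and the smallest state with the same updates, and returns an exact sample. Its cost is governed by the \emph{coupling time}, the number of updates needed for the two copies to meet. One of their main examples was the heat-bath process for the random-cluster model, which yields Ising and Potts samples at any temperature.

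Collevecchio, El\c{c}i, Garoni and Weigel (2018) studied the coupling time $\tau$ of this process on a $d$-dimensional torus with $n$ edges. The model has an edge parameter $p$ and a cluster weight $q\ge1$. For $q=1$, $\tau$ is the coupon collector's time, which has a Gumbel limit law (Erd\H{o}s and R\'enyi 1961). Collevecchio et al.\ proved that the same holds for every $q$ when $d=1$. For $d\ge2$, and $p$ different from the critical value $p_c$, they made five conjectures on the basis of simulations (Section 2.4 of their paper).
\begin{itemize}
\item[(C1)] $\E\tau\sim C_1\, n\log n$, for a constant $C_1\ge1$.
\item[(C2)] $\sqrt{\Var\tau}\sim C_2\,\pi n/\sqrt6$, for a constant $C_2\ge1$.
\item[(C3)] $\sqrt{\Var\tau}/\E\tau\to0$.
\item[(C4)] $(\tau-\E\tau)/\sqrt{\Var\tau}$ converges to the Gumbel law with mean 0 and variance 1.
\item[(C5)] $\sqrt{\Var\tau}\sim(\pi/\sqrt6)\,t_{\exp}$, where $\ee^{-1/t_{\exp}}$ is the second eigenvalue of the chain.
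\end{itemize}
The last of these has a practical use: it says that the relaxation time can be estimated from the sample variance of independent coupling times.

We prove all five statements for $d=2$, and for $q=2$ in every dimension. For other values of $d$ and $q$ we prove them for all $p<p_c$, and for those $p>p_c$ at which the equilibrium measure has a standard mixing property. Collevecchio et al.\ also proposed (C3)--(C5) at $p_c$ itself, for small enough $q$. We do not settle that case.

\subsection{Technical background and outline of paper}

Let $E$ be the edge set of the torus $(\Z/L\Z)^d$, so that $n=|E|=dL^d$. A configuration is a set $\omega\subseteq E$ of \emph{open} edges. For $p\in(0,1)$ and $q>1$, the random-cluster measure $\phi_L$ gives $\omega$ a weight proportional to $p^{|\omega|}(1-p)^{n-|\omega|}q^{k(\omega)}$, where $k(\omega)$ is the number of clusters. Set $\tp=p/(p+q(1-p))<p$.

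It is convenient to work in continuous time. Each edge is updated at the times of a Poisson process of rate 1, and each update carries an independent uniform mark $U\in[0,1]$. An update leaves the edge $e$ open if and only if
\begin{equation}\label{eq.rule}
U\le\begin{cases}p&\text{when the ends of $e$ are joined in $\omega\setminus\{e\}$,}\\ \tp&\text{otherwise.}\end{cases}
\end{equation}
The resulting chain is reversible with respect to $\phi_L$, and we write $\lambda_L$ for its spectral gap. The updates in $(s,t]$ define an increasing random map $\Phi_{s,t}$ on configurations. We set
\[
X^1_t=\Phi_{0,t}(E),\qquad X^0_t=\Phi_{0,t}(\emptyset),\qquad D_t=X^1_t\setminus X^0_t,\qquad T_L=\inf\{t:D_t=\emptyset\}.
\]

Let $\Lambda_k(x)$ be the box of radius $k$ about $x$, and let $\Lambda_k=\Lambda_k(0)$. We write $\phi^1_B$ and $\phi^0_B$ for the wired and free measures on a box $B$. \emph{Weak spatial mixing} is the statement that, for an edge $e_0$ at the origin and some $c,C>0$,
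\begin{equation}\label{eq.wsm}
\delta(k):=\phi^1_{\Lambda_k}(e_0\text{ open})-\phi^0_{\Lambda_k}(e_0\text{ open})\le C\ee^{-ck}\qquad(k\ge1).
\end{equation}
This is expected whenever $p\ne p_c$. It is known in the following cases, among others.
\begin{itemize}
\item[(a)] Any $d\ge2$, any $q$, and $p<p_c$. Duminil-Copin, Raoufi and Tassion (2019) proved that
\begin{equation}\label{eq.drt}
\phi^1_{\Lambda_k}(0\leftrightarrow\partial\Lambda_k)\le \ee^{-ck},
\end{equation}
and (\ref{eq.wsm}) follows by the usual coupling of boundary conditions.
\item[(b)] $d=2$, any $q$, and $p>p_c$. This follows from (a) by duality, since $p_c$ is the self-dual point (Beffara and Duminil-Copin 2012).
\item[(c)] $d\ge3$, $q=2$, and $p>p_c$ (Duminil-Copin, Goswami and Raoufi 2020).
\end{itemize}

The order of magnitude of $T_L$ is well understood. Blanca and Sinclair (2017) proved optimal mixing on planar boxes for $p\ne p_c$. Harel and Spinka (2022) and Gheissari and Sinclair (2024) showed that, under (\ref{eq.wsm}), disagreements decay exponentially fast, so that $T_L$ is of order $\log L$. Ganguly and Seo (2020) proved cut-off in total variation for sufficiently small $p$. For mixing on other graphs, see Guo and Jerrum (2018), Feng, Guo and Zhang (2026) and Li (2026). These results do not identify the fluctuations of $T_L$. Our main result does so. In it, $W$ is a standard Gumbel variable, with distribution function $\exp(-\ee^{-x})$, mean Euler's constant $\gamma$, and variance $\pi^2/6$.

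\begin{theorem}\label{thm.main}
Suppose that $d\ge2$, $q>1$ and $p\in(0,1)\setminus\{p_c\}$, and that (\ref{eq.wsm}) holds, as it does in cases (a)--(c). Then there are a constant $\lambda\in(0,1)$ and times $t_L$, with
\[
\lambda_L=\lambda+O(L^{-1/3})\qquad\text{and}\qquad t_L=\lambda^{-1}\log n+O\big((\log L)^{2/3}\big),
\]
such that, as $L\to\infty$,
\[
\lambda(T_L-t_L)\to W
\]
in distribution and with all moments. In particular,
\[
\E T_L=t_L+\frac{\gamma}{\lambda}+o(1)\qquad\text{and}\qquad \Var T_L\to\frac{\pi^2}{6\lambda^2}.
\]
\end{theorem}

The plan of the proof comes from the analysis of the subcritical SIS epidemic by Brightwell, House and Luczak (2018). They divide the epidemic into three phases, and show that the first two contribute only a deterministic delay. In the last, a monotone sandwich reduces the process to independent outbreaks, and the longest of these produces the Gumbel law. We regard $D_t$ as the infected set of such an epidemic. An updated edge recovers if $U\notin(\tp,p]$, and otherwise it is infected exactly when the other infected edges decide whether its ends are joined.

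Informally, the three phases look as follows. In the final phase, $D_t$ consists of a few small groups, far apart, and the number of groups is nearly Poisson. (Deshayes and Rolla (2017) prove a statement of this kind for the contact process.) In the long intermediate phase, the expected number of groups decays at rate $\lambda$. There is no closed differential equation for it, so we first find the rate crudely, and then sharpen the estimate by a convexity argument.

The initial phase is short, but it is where the long range of the rule (\ref{eq.rule}) causes real trouble. If $p<p_c$, then $X^1$ starts with a giant cluster and later has none, and we have no bound on the range of dependence while that cluster breaks up. If $p>p_c$, the same is true of $X^0$ while its giant cluster forms. Any macroscopic randomness created at that moment would add a random shift to the limit law. We rule this out by using the backward equation to bound the total influence of the early updates.

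Section~\ref{sec.prelim} shows that, after a bounded time, the dynamics can be computed locally. Sections~\ref{sec.final}--\ref{sec.initial} treat the three phases, from last to first, and Section~\ref{sec.proof} combines them. In Section~\ref{sec.total} we return to discrete time and deduce (C1)--(C5). Section~\ref{sec.critical} records what remains open.

\section{Preliminaries: localising the dynamics}\label{sec.prelim}

We assume the hypotheses of Theorem~\ref{thm.main} throughout, and take $L$ large. Positive constants $c,C$ do not depend on $L$ or $t$. Distances are in the supremum norm, and an edge is located at its midpoint. The \emph{base} of an edge is the end from which it points in a positive coordinate direction. The edges of a box are those with both ends in it.

We use standard properties of the model, for which see Grimmett (2006). One is \emph{finite energy}: given all other edges, an edge is open with probability $p$ or $\tp$. Another is the comparison between boundary conditions. With (\ref{eq.wsm}), this shows that there is a unique measure $\phi$ on $\Z^d$. It also shows that, under any boundary condition on $\Lambda_{3\ell}$, the law of the edges of $\Lambda_{2\ell}$ differs from their law under $\phi$ by at most
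\begin{equation}\label{eq.tv}
C\ell^d\delta(\ell)
\end{equation}
in total variation.

Let $\cF_s$ be generated by the updates up to time $s$, and let $D_{s,t}=\Phi_{s,t}(E)\setminus\Phi_{s,t}(\emptyset)$. This set contains $D_t$, is independent of $\cF_s$, and has the law of $D_{t-s}$. By symmetry, $m(t)=\Pr(e\in D_t)$ does not depend on $e$. An edge stays in $D_t$ at least until its next update, so
\begin{equation}\label{eq.m}
m(0)=1,\qquad \ee^{-s}m(t)\le m(t+s)\le m(t).
\end{equation}
Running the chain for time $t$ multiplies the oscillation of any function by at most $\Pr(T_L>t)$. Applied to an eigenfunction, this gives
\begin{equation}\label{eq.eig}
\ee^{-\lambda_Lt}\le\Pr(T_L>t)\le n\,m(t).
\end{equation}
The Dirichlet form of the indicator that $e$ is open is its expected conditional variance given the other edges. Its conditional mean takes each of the values $p$ and $\tp$ with probability at least $c$. Hence
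\begin{equation}\label{eq.gap1}
\lambda_L\le1-c.
\end{equation}

Let $B$ be a box with sides less than $L$. The \emph{wired} and \emph{free chains} of $B$ start from $E$ and $\emptyset$ at a given time, and use only the updates of edges of $B$. Their stationary laws on $B$ are $\phi^1_B$ and $\phi^0_B$, and their joint law on $B$ does not depend on $L$. Any trajectory that lies between them at some time, and obeys (\ref{eq.rule}) on $B$ afterwards, remains between them.

Let $\psi(k)$ be the probability that the two chains of $\Lambda_k$ differ at $e_0$ after running for time $k$. The next lemma is a weak form of a result of Harel and Spinka (2022). The argument goes back to Martinelli and Olivieri (1994).

\begin{lemma}\label{lem.psi}
We have $\psi(k)\le C\ee^{-c\sqrt k}$.
\end{lemma}

\begin{proof}
By monotonicity, $\psi$ is non-increasing and its limit is at most $\delta(s)$ for every $s$. So $\psi(k)\to0$. We claim that
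\begin{equation}\label{eq.rec}
\psi(2k)\le d(2s+1)^d\psi(k)^2+\delta(s)\qquad(1\le s\le k).
\end{equation}
Run the two chains of $\Lambda_{2k}$, with a stationary wired chain $\zeta$ between them. They differ somewhere in $\Lambda_s$ at time $k$ with probability at most $d(2s+1)^d\psi(k)$. Given $\cF_k$, they differ at $e_0$ at time $2k$ with probability at most $\psi(k)$. This accounts for the first term.

If they agree on $\Lambda_s$ at time $k$, then afterwards they lie between two chains that start from $\zeta_k$ on $\Lambda_s$ and have all other edges frozen, open in one and closed in the other. The law of $\zeta_k$ on $\Lambda_s$ lies between $\phi^0_{\Lambda_s}$ and $\phi^1_{\Lambda_s}$. So the upper chain stays stochastically below $\phi^1_{\Lambda_s}$, and the lower one above $\phi^0_{\Lambda_s}$. They therefore differ at $e_0$ with probability at most $\delta(s)$, which proves (\ref{eq.rec}).

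Let $x_i=\max\{\psi(2^i),\exp(-2^{i/2})\}$, which tends to 0. Taking $s=\lceil\log^2x_i\rceil\le2^i$ in (\ref{eq.rec}) gives $x_{i+1}\le x_i^{\sqrt2}$ for large $i$, and the lemma follows.
\end{proof}

We next define a local event that screens connections. Let $\ell$ be a large integer. If $p<p_c$, a vertex $x$ is \emph{tame} if it is not joined to $\partial\Lambda_\ell(x)$. If $p>p_c$, set $\rho=\lceil\eta\ell\rceil$, for a constant $\eta\in(0,1/4)$ chosen below. Then $x$ is \emph{tame} if
\begin{itemize}
\item[(T1)] $\Lambda_\rho(x)$ is joined to $\partial\Lambda_{2\ell}(x)$, and
\item[(T2)] at most one cluster of the configuration in $\Lambda_\ell(x)$ meets both $\Lambda_{2\rho}(x)$ and $\partial\Lambda_\ell(x)$.
\end{itemize}
There is then exactly one such cluster, which we call $\mathcal K(x)$. We have
\begin{equation}\label{eq.glue}
\mathcal K(x)\cap\mathcal K(y)\ne\emptyset\quad\text{if $x,y$ are tame and }|x-y|\le\rho,
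\end{equation}
because both clusters contain the first vertex of the path given by (T1) for $y$.

\begin{lemma}\label{lem.tame}
For a suitable $\eta$, we have $\phi(0\text{ is not tame})\le C\ee^{-c\ell}$.
\end{lemma}

\begin{proof}
For $p<p_c$ this follows from (\ref{eq.drt}), so let $p>p_c$. For an edge $f$ with base $x$, let $A^0$ be the event that the ends of $f$ are joined in $\Lambda_s(x)$ without using $f$. Let $A^1$ be the same event with the boundary of the box wired. Both events are increasing, and $\phi^i_{\Lambda_s(x)}(f\text{ open})=\tp+(p-\tp)\phi^i_{\Lambda_s(x)}(A^i)$. Hence
\[
\phi(A^1\setminus A^0)\le\delta(s)/(p-\tp).
\]
Suppose that (T2) fails at 0, and take vertices $u,v\in\Lambda_{2\rho}$ in two offending clusters. Open the edges of a fixed shortest lattice path from $u$ to $v$ one at a time, and stop just before $u$ and $v$ become joined in $\Lambda_\ell$. The result lies in $A^1\setminus A^0$ for the next edge of the path, with $s=\ell-2\rho$. By finite energy, (T2) fails with probability at most $C\rho^{2d+1}\tp^{-4d\rho}\delta(\ell-2\rho)$. We fix $\eta$ so small that this is at most $C\ee^{-c\ell}$.

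There is almost surely an infinite cluster, so the probability of (T1) tends to 1. By (\ref{eq.tv}), a vertex $x$ is therefore tame with probability $1-o(1)$, uniformly over the edges outside $\Lambda_{3\ell}(x)$. Fix a large scale $\ell_0$, with corresponding $\rho_0$, and note that $\ell_0/\rho_0\le1/\eta$. By the theorem of Liggett, Schonmann and Stacey (1997), the points of $\rho_0\Z^d$ that are tame at scale $\ell_0$ dominate independent site percolation of density as close to 1 as we wish. So, with probability at least $1-C\ee^{-c\rho}$, an infinite path of such points starts in $\Lambda_{\rho/2}$. By (\ref{eq.glue}), an infinite cluster then meets $\Lambda_\rho$, provided $\rho\ge2\rho_0$, and (T1) holds.
\end{proof}

Set $r=4\ell$ and $N=\lfloor L/r\rfloor$. Cut each coordinate circle into $N$ intervals with lengths in $[r,2r)$. This divides the torus into \emph{blocks}, indexed by $(\Z/N\Z)^d$. An edge belongs to the block containing its base. The \emph{core} of a block $b$ is the box of vertices within distance $2\ell$ of $b$, and $b^+$ is the box of those within distance $r$.

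A \emph{cell} is a pair $(b,k)$ with $k\ge1$. It represents the block $b$ during the $k$th \emph{layer} $[kr,(k+1)r]$. Its \emph{local chains} are the wired and free chains of $b^+$, started at time $(k-1)r$. They depend only on the updates of edges of $b^+$ during $((k-1)r,(k+1)r]$, and we call this space-time set the \emph{region} of the cell. The cell is \emph{good} if, throughout the $k$th layer, its local chains agree on the core of $b$ and make every vertex of $b$ tame. Otherwise it is \emph{bad}.

Blocks, or cells, are \emph{adjacent} if their indices differ by at most 1 in each coordinate. At most $\kappa^i$ connected sets of $i$ cells contain a given cell, where $\kappa=3^{d+1}\ee$. Set $a=2\cdot21^d\ee^2\kappa$.

\begin{lemma}\label{lem.cells}
We can fix $\ell$ so that the following hold.
\begin{itemize}
\item[(i)] Any given $i$ cells are all bad with probability at most $a^{-i}$.
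\item[(ii)] Let $h\ge1$, and let $\mathcal A$ be a set of at most $\ee^h$ cells. Let $\Gamma$ be the union of the connected components of bad cells that meet $\mathcal A$ and have at least $h$ cells. Then $\Pr(|\Gamma|\ge x)\le\ee^{-x}$ for all $x>0$.
\end{itemize}
Both statements remain true if, during some time interval, the update rate is multiplied by a factor sufficiently close to 1.
\end{lemma}

\begin{proof}
At a given time in the layer, the local chains differ on a given edge of the core with probability at most $\psi(2\ell)$. A difference persists until the next integer time with probability at least $\ee^{-1}$. So they ever differ on the core during the layer with probability at most $C\ell^{d+1}\psi(2\ell)$.

If they do not, they coincide there with a stationary wired chain on $b^+$. This chain visits $O(\ell^{d+1})$ states on average during the layer, and each has law $\phi^1_{b^+}$ given the update times. By Lemmas~\ref{lem.psi} and~\ref{lem.tame} and (\ref{eq.tv}), the probability that a cell is bad tends to 0 as $\ell\to\infty$.

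Fix $\ell$ so that this probability is at most $\frac12a^{-5^{d+1}}$. A small change of rate keeps it below $a^{-5^{d+1}}$, as regions have bounded size. Cells at distance at least 3 have disjoint regions, and any $i$ cells include at least $i/5^{d+1}$ that are pairwise this far apart. This proves (i).

For $i\ge h$, at most $(\ee\kappa)^i$ connected sets of $i$ cells meet $\mathcal A$. So $\Gamma$, which is almost surely finite by (i), has at most $(2\ee\kappa)^i$ possible values of size $i$. Hence $\Pr(|\Gamma|\ge x)\le\sum_{i\ge x}\ee^{-2i}\le\ee^{-x}$.
\end{proof}

From now on $\ell$ and $r$ are constants. An \emph{island} of layer $k$ is a connected component of the blocks $b$ for which $(b,k)$ is bad. It is \emph{small} if it has at most $N/20$ blocks.

We follow dependence backwards in time, in the spirit of the information percolation of Lubetzky and Sly (2016). Let $A\subseteq E$, and let $jr<t\le(j+1)r$ with $j\ge1$. Let $S_{j+1}$ be the set of blocks containing an edge of $A$. For $k=j,\dots,1$, let $S_k$ be the union of the islands of layer $k$ that meet $S_{k+1}$. The \emph{history} of $A$ is
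\[
H=H(A,t)=\{(b,k):1\le k\le j,\ b\in S_k\}.
\]
Let $\overline H$ consist of the cells $(b,k)$, $1\le k\le j$, for which $b$ lies in $S_k\cup S_{k+1}$ or is adjacent to $S_k$. For each possible value $\Gamma$ of $H$, the event $\{H=\Gamma\}$ says exactly that the cells of $\Gamma$ are bad and those of $\overline\Gamma\setminus\Gamma$ are good.

A trajectory $(\xi_u)_{kr\le u\le t}$ is \emph{compatible} with $H$ if, in layers $k,\dots,j$, it obeys (\ref{eq.rule}) in the cells of $H$, and agrees with the local chains on the core of each cell of $\overline H\setminus H$. By monotonicity, $X^0$ and $X^1$ are compatible, and so is any copy of the chain lying between them.

\begin{lemma}\label{lem.history}
Let $1\le k\le j$, and suppose that the islands making up $S_k,\dots,S_j$ are small. For every compatible trajectory, the restriction of $\xi_t$ to $A$ is determined by the restriction of $\xi_{kr}$ to $S_k$ and by the updates in the regions of $\overline H$. In particular, if $D_t$ meets $A$, then $S_k$ contains an edge of $D_{kr}$.
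\end{lemma}

\begin{proof}
Let $S$ be one of these islands, and consider an update of an edge $e$ of $S$ during the corresponding layer. Let $V$ and $V^+$ be the sets of vertices within distance $2\ell$ and $3\ell+1$ of $S$. The outer vertex boundary $\partial V$ is at distance $2\ell+1$ from $S$. It lies in good blocks adjacent to $S$, so its vertices are tame in $\xi$. We claim that, if the ends of $e$ are joined by an open path avoiding $e$, then they are joined by such a path within $V^+$.

If $p<p_c$, no open path from $e$ leaves $V^+$, since it would join a vertex of $\partial V$ to distance $\ell$.

If $p>p_c$, consider an excursion of the path outside $V$ that leaves $V^+$. Let $x,y\in\partial V$ be its first and last vertices, so that $x\in\mathcal K(x)$ and $y\in\mathcal K(y)$. For a connected subset of $\Z^d$, the part of its outer boundary in any one component of its complement is connected by steps of supremum length 1; see Tim\'ar (2013). This applies to $V$. Indeed, $V^+$ lies in the interior of a box of side at most $L/2$, and any part of the excursion outside that box can be replaced by a lattice path on its surface. So $x$ and $y$ are linked by a sequence of vertices $z_i\in\partial V$ with steps of length 1. By (\ref{eq.glue}), the clusters $\mathcal K(z_i)$ join $x$ to $y$. They lie in $V^+$ and avoid $e$, so we may use them in place of the excursion. This proves the claim.

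Now $V^+$ lies within $S$ and the adjacent blocks, and on the latter $\xi$ is given by the local chains. Taking the updates in order, we see that the evolution of $\xi$ on $S$ is determined by its state on $S$ at the start of the layer and by the updates in the regions of $\overline H$. Hence, for each $i\ge k$, the state on $S_i$ at the start of layer $i$ determines the state on $S_{i+1}$ during that layer. The lemma follows by induction on $i$.
\end{proof}

The history of a single edge is connected. By Lemma~\ref{lem.cells}(ii) with $h=1$, and by Lemma~\ref{lem.history},
\begin{equation}\label{eq.H}
\Pr(|H(e,t)|\ge x)\le\ee^{-x},\qquad\text{and}\qquad |H(e,t)|\ge\min\{j,N/20\}\ \text{ if }e\in D_t.
\end{equation}

\section{Final phase: approximation by independent outbreaks}\label{sec.final}

We write $t\asymp\log L$ to indicate that an estimate is uniform over $c_1\log L\le t\le c_2\log L$, for any fixed $0<c_1<c_2$. We set
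\[
M=\lceil\log^2L\rceil,\qquad R=12rM,\qquad K=\lceil\sqrt{\log L}\,\rceil,\qquad s_L=(\log\log L)^2.
\]

We count outbreaks by choosing a representative of each. For edges within distance $R$, say that $f$ \emph{precedes} $e$ if the displacement from $e$ to $f$ is lexicographically negative. A \emph{leader} of a set $D\subseteq E$ is an edge of $D$ that no edge of $D$ precedes. Let $Y(D)$ be the number of leaders. Leaders are more than $R$ apart, so at most $2^d$ of them lie within distance $R$ of any edge. Therefore
\begin{equation}\label{eq.lip}
|Y(D)-Y(D')|\le2^d\,|D\,\triangle\,D'|.
\end{equation}
A sequence of at most $L/(2R)$ edges, each preceded by the next, has no repetitions. So a non-empty set without leaders has at least $L/(3R)$ edges, and
\begin{equation}\label{eq.wrap}
\Pr(D_t\ne\emptyset,\ Y(D_t)=0)\le3R\,n\,m(t)/L.
\end{equation}
We define
\[
Z_t=\E[\,Y(D_t)\mid\cF_r\,],\qquad y(t)=\E Z_t .
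\]
The aim of this section is the following lemma.

\begin{lemma}\label{lem.final}
Suppose that $t\asymp\log L$. Then:
\begin{itemize}
\item[(i)] if $n\,m(t)\le L^{1/4}$, then $\Pr(T_L\le t)=\E\ee^{-Z_t}+O(L^{-1/2})$;
\item[(ii)] $\Pr(T_L\le t-r)\le\exp(-c\,n\,m(t)/R^d)$;
\item[(iii)] $y(t)\le n\,m(t)\le2K\,y(t)$.
\end{itemize}
\end{lemma}

We first sandwich the process between local ones. Let $1\le k\le N/20$ and $t>r$. Let $B_k(e)$ be the box of radius $5rk$ about the base of $e$, and let $G_e$ be the event that $|H(e,t)|\le k$. On $G_e$, all islands of the history are small, and the regions of $\overline H(e,t)$ lie within $B_k(e)$. Thus $G_e$ depends only on updates in $B_k(e)$. So does the event $F_e$ that the wired and free chains of $B_k(e)$, started at time 0, differ at $e$ at time $t$.

\begin{lemma}\label{lem.sandwich}
We have $\{e\in D_t\}\subseteq F_e$ and $F_e\cap G_e\subseteq\{e\in D_{r,t}\}$.
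\end{lemma}

\begin{proof}
The first inclusion is monotonicity. For the second, start two copies of the chain on the whole torus at time $r$, from the current states of the wired and free chains of $B_k(e)$. They stay between those two chains. On $G_e$, all four trajectories are therefore compatible with $H(e,t)$. By Lemma~\ref{lem.history}, each new copy agrees at $e$, at time $t$, with the chain from which it started. On $F_e\cap G_e$ the new copies thus differ at $e$, so $e\in D_{r,t}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.final}]
Take $k=M$. Then $\Pr(G_e^c)\le\ee^{-M}$, and $B_M(e)$ lies within distance $R/2$ of $e$. Also $\ee^{-M}=o(m(t))$, by (\ref{eq.m}).

(i) Let $D'$ be the set of $e\in D_t$ for which $G_e$ holds, and condition on $\cF_r$. By Lemma~\ref{lem.history}, the event $\{e\in D'\}$ then depends only on the later updates in $B_M(e)$. Its conditional probability is at most $m(t-r)\le Cm(t)$. Let $I_e$ indicate that $e$ is a leader of $D'$. It is conditionally independent of the family of all $I_f$ with $|e-f|>3R$. By Theorem~1 of Arratia, Goldstein and Gordon (1989), the probability that all the $I_e$ vanish differs from $\exp(-\sum_e\E I_e)$ by at most
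\[
\sum_{|e-f|\le3R}\E I_e\,\E I_f+\sum_{0<|e-f|\le3R}\E I_eI_f ,
\]
where everything is conditional on $\cF_r$. If $0<|e-f|\le R$, then $I_eI_f=0$. If $|e-f|>R$, then $\{e\in D'\}$ and $\{f\in D'\}$ are conditionally independent. So the bound is at most $CnR^dm(t)^2=O(L^{-1})$. Since $\E|D_t\setminus D'|\le n\ee^{-M}$, the result follows from (\ref{eq.lip}) and (\ref{eq.wrap}).

(ii) Choose at least $cn/R^d$ edges with disjoint boxes $B_M(e)$. The events $F_e\cap G_e$ are independent. By Lemma~\ref{lem.sandwich}, each has probability at least $m(t)/2$, and each implies that $D_{r,t}\ne\emptyset$.

(iii) The first inequality is clear. Let $A_e$ be the set of edges within distance $2KR$ of $e$. Call $e$ \emph{crowded} if $e\in D_t$ and $|D_t\cap A_e|\ge K$. From an uncrowded edge of $D_t$, we reach a leader in fewer than $K$ steps by passing repeatedly to a preceding edge of $D_t$. If $e$ reaches a given leader, then all uncrowded edges reaching it lie in $A_e$, so there are fewer than $K$ of them. Hence $D_t$ has at most $KY(D_t)$ uncrowded edges. It suffices to show that $\Pr(e\text{ is crowded})=o(m(t))$.

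Choose $s\in[s_L,s_L+r)$ so that $t-s$ is a multiple of $r$. If $e$ is crowded and $G_e$ holds, then $D_{t-s}$ meets $B_M(e)$, by Lemma~\ref{lem.history}, and $|D_{t-s,t}\cap A_e|\ge K$. These two events are independent. The first has probability at most $CR^d\ee^{s}m(t)$.

The second has the same probability as $\{|D_s\cap A_e|\ge K\}$. By (\ref{eq.H}), the cell of each edge of $D_s$ lies in a component of at least $h=\lceil s/r\rceil-1$ bad cells. Also $|A_e|\le\ee^h$, and a block has boundedly many edges. So Lemma~\ref{lem.cells}(ii) bounds this probability by $\ee^{-cK}$. Altogether,
\[
\Pr(e\text{ is crowded})\le\ee^{-M}+CR^d\ee^{s_L-cK}m(t)=o(m(t)).\qedhere
\]
\end{proof}

\section{Intermediate phase: the rate of decay}\label{sec.intermediate}

Here we show that the expected number of outbreaks decays at the rate given by the spectral gap.

\begin{lemma}\label{lem.ratio}
There is $\lambda\in(0,1)$ such that $\lambda_L=\lambda+O(L^{-1/3})$ and, for $t\asymp\log L$ and $|s|\le1$,
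\begin{align}
\log y(t)&=\log n-\lambda t+O(t^{2/3}),\label{eq.crude}\\
\log y(t+s)&=\log y(t)-\lambda s+O(t^{-1/6}).\label{eq.ratio}
\end{align}
\end{lemma}

We begin by comparing $m(t)$ with the gap. For spin systems of finite range, approximate submultiplicativity of $m$ goes back to Holley (1985), and convergence of the gap was proved by Lubetzky and Sly (2013). Their arguments use a finite speed of propagation, which we replace by histories.

\begin{lemma}\label{lem.gap}
We have $m(t)\ge c\,t^{-d}\ee^{-\lambda_Lt}$ for $t\ge r$, and $m(t)\le\exp(-\lambda_Lt+Ct^{2/3})$ for $C\le t\le N/40$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} By (\ref{eq.m}), we may take $t$ to be a multiple of $r$. Let $J$ be a large integer, set $u_i=r+it$, and suppose that $e\in D_{u_J}$. Starting from $e$, we choose edges $f_k\in D_{kr}$ for decreasing $k$, down to $k=1$. Given $f_{k+1}$, its block lies in an island $Q_k$ of layer $k$. If $Q_k$ is small, Lemma~\ref{lem.history} lets us choose $f_k$ in $Q_k$. Otherwise we take any $f_k\in D_{kr}$. In both cases the blocks of $f_k$ and $f_{k+1}$ are at most $10|Q_k|$ blocks apart.

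Given the block of $f_{k+1}$ and the size $i$ of $Q_k$, there are at most $\kappa^i(20i+1)^d\le(21^d\kappa)^i$ choices for $Q_k$ and the block of $f_k$. So there are at most $(2\cdot21^d\kappa)^i$ possible sequences of islands with total size $i$. By Lemma~\ref{lem.cells}(i), the probability that $e\in D_{u_J}$ and $\sum_k|Q_k|\ge2Jt$ is at most $\ee^{-2Jt}$.

In the remaining case, the edges $e_i=f_{u_i/r}$ satisfy
\[
e_J=e,\qquad \sum_{i=2}^J|e_i-e_{i-1}|\le44rJt,\qquad e_i\in D_{u_{i-1},u_i}\quad(1\le i\le J).
\]
The number of sequences with the first two properties is at most $\ee^{44rJ}\big(\sum_f\ee^{-|e-f|/t}\big)^J\le(Ct^d)^J$. For each of them, the third property has probability $m(t)^J$. With (\ref{eq.eig}), we obtain
\[
n^{-1}\ee^{-\lambda_Lu_J}\le m(u_J)\le\big(Ct^dm(t)\big)^J+\ee^{-2Jt}.
\]
Take $J$th roots and let $J\to\infty$. Since $\lambda_L\le1$, this gives $\ee^{-\lambda_Lt}\le Ct^dm(t)$.

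\emph{Upper bound.} Let $\zeta$ be a stationary copy of the chain, so that $X^0\subseteq\zeta\subseteq X^1$. Suppose that $e\in D_t$ and $|H(e,t)|\le2t$. Then $|S_k|\le2\sqrt t$ for some $k\le\lceil\sqrt t\,\rceil$. Let $F$ be the edge set of $S_k$. As $S_k$ lies within $2t$ blocks of $e$, the pair $(k,F)$ has at most $\exp(C\sqrt t\log t)$ possible values.

For $i=0,1$, start a copy of the chain at time $kr$, equal to $X^i_{kr}$ on $F$ and to $\zeta_{kr}$ elsewhere. It lies between $X^0$ and $X^1$, so by Lemma~\ref{lem.history} it agrees with $X^i$ at $e$ at time $t$. By monotonicity,
\begin{equation}\label{eq.piv}
e\in\Phi_{kr,t}(\zeta_{kr}\cup F)\setminus\Phi_{kr,t}(\zeta_{kr}\setminus F).
\end{equation}
Now fix $(k,F)$, and let $g(\omega)=\Pr(e\in\Phi_{kr,t}(\omega))-\phi_L(e\text{ open})$. The probability of (\ref{eq.piv}) is the $\phi_L$-mean of $g(\omega\cup F)-g(\omega\setminus F)$. By finite energy, this is at most
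\[
\big(\tp^{-|F|}+(1-p)^{-|F|}\big)\,\|g\|_{L^2(\phi_L)}\le\ee^{C\sqrt t}\,\ee^{-\lambda_L(t-kr)}.
\]
Summing over $(k,F)$ and using (\ref{eq.H}), we get $m(t)\le\ee^{-2t}+\exp(-\lambda_Lt+C\sqrt t\log t)$, which suffices.
\end{proof}

The error term in (\ref{eq.crude}) is unbounded, so (\ref{eq.ratio}) needs a further argument. We change the elapsed time by changing the update rate. Only $O(t)$ cells of a history are affected, and this makes $\log y$ almost convex. The argument is related to the ratio limit theorem of Kingman and Orey (1964).

\begin{proof}[Proof of Lemma~\ref{lem.ratio}]
Take two tori, of sides $L$ and $L'$, and mark the quantities of the second with a prime. Let $t=\min\{N,N'\}/100$. Apply Lemma~\ref{lem.sandwich} at time $t+r$, with $k=\lceil2t\rceil$. The probability of $F_e$ is the same on both tori, so the value of $m(t+r)$ on the second is at most $\ee^{-2t}$ plus the value of $m(t)$ on the first. Lemma~\ref{lem.gap} gives $\lambda_L-\lambda_{L'}\le Ct^{-1/3}$. Exchanging the two tori, we see that $\lambda_L=\lambda+O(L^{-1/3})$ for some $\lambda$.

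We have $\lambda<1$ by (\ref{eq.gap1}). By (\ref{eq.H}), $m(t)\le\ee^{1-t/r}$ for $r<t\le N/40$, so the lower bound in Lemma~\ref{lem.gap} gives $\lambda\ge1/r$. Lemmas~\ref{lem.gap} and~\ref{lem.final}(iii) now yield (\ref{eq.crude}).

To prove (\ref{eq.ratio}), fix $t\asymp\log L$, with $jr<t\le(j+1)r$. Set $h=\lfloor j/2\rfloor$, $w=(h-1)r$ and $v_0=t^{-1/6}$. For $|v|\le v_0$, let $\Pr_v$ be the law under which the update rate is $\ee^v$ during $(r,hr]$ and 1 at other times. Under $\Pr_v$, the set $D_t$ has the original law of $D_{t+(\ee^v-1)w}$.

For an edge $e$, let $H_e$ be the history at time $t$ of the set of edges within distance $R$ of $e$. Call it \emph{thin} if all its islands are small and it has at most $3t$ cells in layers $1,\dots,h+1$. Each of these cells is connected within $H_e$ to one of $O(R^d)$ fixed cells in layer $j$, and so lies in a component of at least $j-h$ bad cells. The same is true of the cells of any island of $H_e$ that is not small, and such an island has more than $3t$ cells. Lemma~\ref{lem.cells}(ii) therefore gives $\Pr_v(H_e\text{ is not thin})\le\ee^{-3t}$. By (\ref{eq.crude}), and since $\lambda<1$,
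\begin{equation}\label{eq.g}
g(v):=\sum_e\Pr_v(e\text{ is a leader of }D_t,\ H_e\text{ is thin})=\big(1+O(\ee^{-t})\big)\,y\big(t+(\ee^v-1)w\big).
\end{equation}

Let $\Gamma$ be a thin value of $H_e$, and let $A_{e,\Gamma}$ be the event that $H_e=\Gamma$ and $e$ is a leader of $D_t$. Consider the part of $E\times(r,hr]$ covered by the regions of $\overline\Gamma$. Let $V_\Gamma$ be its total length, and $\nu_\Gamma$ the number of updates in it. Only cells in layers up to $h$ contribute, so $V_\Gamma\le C_0t$ for a constant $C_0$. The states $X^0_r$ and $X^1_r$ are $\cF_r$-measurable. So, by Lemma~\ref{lem.history}, $A_{e,\Gamma}$ does not depend on the other updates in $E\times(r,hr]$. The likelihood ratio for Poisson processes gives
\[
\Pr_v(A_{e,\Gamma})=\E\big[\mathbf 1_{A_{e,\Gamma}}\exp\big(v\nu_\Gamma-(\ee^v-1)V_\Gamma\big)\big].
\]
After we add $C_0t\ee^v$, the exponent is a convex function of $v$. Sums and expectations of log-convex functions are log-convex, so
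\[
G(v)=\log g(v)+C_0t\,\ee^v
\]
is convex. By (\ref{eq.crude}) and (\ref{eq.g}), $G(v)-G(0)=(C_0t-\lambda w)(\ee^v-1)+O(t^{2/3})$. Therefore
\[
\frac{G(v)-G(0)}{v}=C_0t-\lambda w+O(t^{5/6})
\]
for $v=\pm v_0$. By convexity, the same holds whenever $0<|v|\le v_0$. We take $v=\log(1+s/w)=s/w+O(t^{-2})$, and obtain $\log g(v)-\log g(0)=-\lambda s+O(t^{-1/6})$. By (\ref{eq.g}), this is (\ref{eq.ratio}).
\end{proof}

\section{Initial phase: bounds on influences}\label{sec.initial}

Nothing so far controls the process before time $r$. We now show that the updates in this period have almost no effect on the conditional mean $Z_t$.

\begin{lemma}\label{lem.initial}
For every $t>r$, we have $\E|Z_t-y(t)|\le C\,n\,m(t)/\log L$.
\end{lemma}

We use the following theorem of Bourgain, Kahn, Kalai, Katznelson and Linial (1992). For a measurable function $g:[0,1]^n\to\{0,1\}$, the \emph{influence} of a coordinate is the measure of the set of values of the other coordinates for which $g$ is not constant in that coordinate. Then some coordinate has influence at least $c\,(\Var g)(\log n)/n$, where $c>0$ is absolute. We combine this with symmetry, as in Friedgut and Kalai (1996).

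\begin{proof}
For an edge $e$, let $\Phi^e$ be the map obtained from $\Phi_{0,t}$ by deleting the updates of $e$ in $(0,r]$. Under $\Phi^e$, the edge $e$ keeps its initial state until time $r$. So, whatever the deleted updates are, monotonicity gives
\[
\Phi^e(E\setminus\{e\})\subseteq X^1_t\subseteq\Phi^e(E),\qquad \Phi^e(\emptyset)\subseteq X^0_t\subseteq\Phi^e(\{e\}).
\]
Hence $D_t$ differs from $D^e=\Phi^e(E)\setminus\Phi^e(\emptyset)$ in at most
\[
\Delta_e=\big(|\Phi^e(E)|-|\Phi^e(E\setminus\{e\})|\big)+\big(|\Phi^e(\{e\})|-|\Phi^e(\emptyset)|\big)
\]
edges.

We first bound $\sum_e\E\Delta_e$. Write $\mu_t(\omega)=\E|\Phi_{0,t}(\omega)|$, and set
\[
\alpha_e=\mu_t(E)-\mu_t(E\setminus\{e\}),\qquad \beta_e=\mu_t(\{e\})-\mu_t(\emptyset).
\]
These are means of non-negative random variables. With probability $\ee^{-r}$, independently of $\Phi^e$, there is no update to delete, and then $\Phi^e=\Phi_{0,t}$. So $\E\Delta_e\le\ee^r(\alpha_e+\beta_e)$. Now $n\,m(t)=\mu_t(E)-\mu_t(\emptyset)$. In the state $E$ each edge closes at rate $1-p$, and in the state $\emptyset$ each edge opens at rate $\tp$. The backward equation and (\ref{eq.m}) therefore give
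\[
(1-p)\sum_e\alpha_e+\tp\sum_e\beta_e=-n\,\frac{\mathrm d}{\mathrm dt}m(t)\le n\,m(t).
\]
Thus
\begin{equation}\label{eq.total}
\sum_e\E\Delta_e\le C\,n\,m(t).
\end{equation}

Generate the updates of each edge in $(0,r]$ from one uniform variable, breaking any ties by a fixed order of the edges. Then $Z_t$ is a function on $[0,1]^n$. Let $Z^e=\E[Y(D^e)\mid\cF_r]$ and $\overline\Delta_e=\E[\Delta_e\mid\cF_r]$. Neither depends on the coordinate $e$, and $|Z_t-Z^e|\le2^d\overline\Delta_e$ everywhere, by (\ref{eq.lip}). So the influence of $e$ on the indicator of $\{Z_t>z\}$ is at most
\[
\iota_e(z)=\Pr\big(|z-Z^e|\le2^d\overline\Delta_e\big).
\]
This takes the same value for all $L^d$ translates of $e$, so $\max_e\iota_e(z)\le(d/n)\sum_e\iota_e(z)$. The influence theorem gives
\[
\Pr(Z_t>z)\Pr(Z_t\le z)\le\frac{C}{\log n}\sum_e\iota_e(z).
\]
We integrate over $z\in\mathbb R$. On the right, $\int\iota_e(z)\,\mathrm dz=2^{d+1}\E\Delta_e$. On the left we get $\frac12\E|Z_t-Z'|$, where $Z'$ is an independent copy of $Z_t$, and this is at least $\frac12\E|Z_t-y(t)|$. The lemma follows from (\ref{eq.total}).
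\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

\begin{proof}
The statement about $\lambda_L$ is part of Lemma~\ref{lem.ratio}. The function $y$ is continuous, so by (\ref{eq.crude}) there is a time
\[
t_L=\lambda^{-1}\log n+O\big((\log L)^{2/3}\big)\qquad\text{with}\qquad y(t_L)=1.
\]
By Lemmas~\ref{lem.initial} and~\ref{lem.final}(iii), for $t\asymp\log L$,
\begin{equation}\label{eq.conc}
\E|Z_t-y(t)|\le C\,y(t)/\sqrt{\log L}.
\end{equation}
Also, for $t\ge t_L-s_L$, we have $n\,m(t)\le2K\ee^{s_L}\le L^{1/4}$, by (\ref{eq.m}). So Lemma~\ref{lem.final}(i) applies at these times.

\emph{Convergence in distribution.} Fix $x\in\mathbb R$, and let $t=t_L+x/\lambda$. By (\ref{eq.ratio}), $y(t)\to\ee^{-x}$, and then $Z_t\to\ee^{-x}$ in mean by (\ref{eq.conc}). Lemma~\ref{lem.final}(i) gives
\[
\Pr\big(\lambda(T_L-t_L)\le x\big)\to\exp(-\ee^{-x}).
\]
For convergence of moments, it now suffices to show that every moment of $|T_L-t_L|$ is bounded.

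\emph{Upper tail.} For $0\le s\le t_L$, iterating (\ref{eq.ratio}) gives $y(t_L+s)\le C\ee^{-\lambda s/2}$. By (\ref{eq.wrap}) and Lemma~\ref{lem.final}(iii),
\[
\Pr(T_L>t_L+s)\le2y(t_L+s)\le C\ee^{-\lambda s/2}.
\]
Restarting from $E$ and $\emptyset$ shows that $\Pr(T_L>2kt_L)\le\Pr(T_L>2t_L)^k$ for each integer $k\ge1$. Hence $\Pr(T_L>t_L+s)\le C\ee^{-cs}$ for all $s\ge0$.

\emph{Lower tail.} For $0\le s\le s_L$, (\ref{eq.ratio}) gives $y(t_L-s)\ge c\,\ee^{\lambda s/2}$. By (\ref{eq.conc}), $Z_t\ge y(t)/2$ except with probability $C/\sqrt{\log L}$. So Lemma~\ref{lem.final}(i) gives
\[
\Pr(T_L\le t_L-s)\le\exp(-c\,\ee^{\lambda s/2})+C/\sqrt{\log L}.
\]
Since $\ee^{\lambda s_L/2}$ exceeds every power of $\log L$, Lemma~\ref{lem.final}(ii) gives
\[
\Pr(T_L\le t_L-s_L)\le\exp\big(-c\,\ee^{\lambda s_L/2}/R^d\big)\le1/L.
\]
For each fixed $k$, the $k$th moment of $(t_L-T_L)^+$ is therefore at most $O(1)+Cs_L^k/\sqrt{\log L}+t_L^k/L$, which is bounded.
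\end{proof}

\section{Total number of updates}\label{sec.total}

The conjectures concern the discrete chain, which applies (\ref{eq.rule}) to one uniformly chosen edge at each step. Its coupling time $\tau$ is the number of updates of our process up to time $T_L$. By Propp and Wilson (1996), $\tau$ also has the law of the number of steps that coupling from the past has to look back.

\begin{theorem}\label{thm.total}
Under the hypotheses of Theorem~\ref{thm.main}, statements (C1)--(C5) hold, with
\[
C_1=C_2=1/\lambda>1.
\]
\end{theorem}

\begin{proof}
The update times are independent of the sequence of edges and marks. So, given $\tau$, the variable $nT_L$ is a sum of $\tau$ independent exponential variables of mean 1. Hence $\E\tau=n\E T_L$ and
\[
\E(T_L-\tau/n)^2=\E T_L/n\to0.
\]
By Theorem~\ref{thm.main}, $\lambda(\tau/n-t_L)\to W$ in distribution, with the first two moments. This gives (C1)--(C4). The second eigenvalue of the discrete chain is $1-\lambda_L/n$, so $t_{\exp}\sim n/\lambda$, which gives (C5).
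\end{proof}

\section{The critical regime}\label{sec.critical}

Our constants depend on $p$, and we obtain no limit law at $p=p_c$. Lemma~\ref{lem.initial} holds there too, for any fixed $r$, because its proof does not use (\ref{eq.wsm}). The construction of good cells does use it, and so the critical cases of (C3)--(C5) are left open.

Two questions also remain away from $p_c$. For $d\ge3$, $q\ne2$ and $p>p_c$, Theorem~\ref{thm.total} reduces the conjectures to the equilibrium statement (\ref{eq.wsm}), which we have not proved. In addition, we have not shown that $t_L-\lambda^{-1}\log n$ converges, although none of (C1)--(C5) requires this.

\section*{References}
\begingroup\small

Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 9--25.

Beffara, V. and Duminil-Copin, H. (2012). The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. \emph{Probab. Theory Related Fields} 153, 511--542.

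Blanca, A. and Sinclair, A. (2017). Random-cluster dynamics in $\Z^2$. \emph{Probab. Theory Related Fields} 168, 821--847.

Bourgain, J., Kahn, J., Kalai, G., Katznelson, Y. and Linial, N. (1992). The influence of variables in product spaces. \emph{Israel J. Math.} 77, 55--64.

Brightwell, G., House, T. and Luczak, M. (2018). Extinction times in the subcritical stochastic SIS logistic epidemic. \emph{J. Math. Biol.} 77, 455--493. arXiv:1312.7449.

Collevecchio, A., El\c{c}i, E. M., Garoni, T. M. and Weigel, M. (2018). On the coupling time of the heat-bath process for the Fortuin--Kasteleyn random-cluster model. \emph{J. Stat. Phys.} 170, 22--61. arXiv:1705.07189.

Deshayes, A. and Rolla, L. T. (2017). Scaling limit of subcritical contact process. \emph{Stochastic Process. Appl.} 127, 2630--2649.

Duminil-Copin, H., Goswami, S. and Raoufi, A. (2020). Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. \emph{Comm. Math. Phys.} 374, 891--921.

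Duminil-Copin, H., Raoufi, A. and Tassion, V. (2019). Sharp phase transition for random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189, 75--99.

Erd\H{o}s, P. and R\'enyi, A. (1961). On a classical problem of probability theory. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 6, 215--220.

Feng, W., Guo, H. and Zhang, Y. (2026). An $\widetilde O(n^2)$-time sampler for zero-field ferromagnetic Ising models. arXiv:2609.26197.

Friedgut, E. and Kalai, G. (1996). Every monotone graph property has a sharp threshold. \emph{Proc. Amer. Math. Soc.} 124, 2993--3002.

Ganguly, S. and Seo, I. (2020). Information percolation and cutoff for the random-cluster model. \emph{Random Structures Algorithms} 57, 770--822.

Gheissari, R. and Sinclair, A. (2024). Spatial mixing and the random-cluster dynamics on lattices. \emph{Random Structures Algorithms} 64, 490--534.

Grimmett, G. (2006). \emph{The Random-Cluster Model}. Springer.

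Guo, H. and Jerrum, M. (2018). Random cluster dynamics for the Ising model is rapidly mixing. \emph{Ann. Appl. Probab.} 28, 1292--1313.

Harel, M. and Spinka, Y. (2022). Finitary codings for the random-cluster model and other infinite-range monotone models. \emph{Electron. J. Probab.} 27.

Holley, R. (1985). Possible rates of convergence in finite range, attractive spin systems. \emph{Contemp. Math.} 41, 215--234.

Kingman, J. F. C. and Orey, S. (1964). Ratio limit theorems for Markov chains. \emph{Proc. Amer. Math. Soc.} 15, 907--910.

Li, Z. (2026). Near linear mixing of random-cluster Glauber dynamics on random regular graphs. arXiv:2611.05794.

Liggett, T. M., Schonmann, R. H. and Stacey, A. M. (1997). Domination by product measures. \emph{Ann. Probab.} 25, 71--95.

Lubetzky, E. and Sly, A. (2013). Cutoff for the Ising model on the lattice. \emph{Invent. Math.} 191, 719--755.

Lubetzky, E. and Sly, A. (2016). Information percolation and cutoff for the stochastic Ising model. \emph{J. Amer. Math. Soc.} 29, 729--774.

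Martinelli, F. and Olivieri, E. (1994). Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case. \emph{Comm. Math. Phys.} 161, 447--486.

Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9, 223--252.

Tim\'ar, \'A. (2013). Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141, 475--480.

\endgroup
\end{document}
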